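\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CU}{\mathcal U}
\newcommand{\CL}{\mathcal L}
\newcommand{\CX}{\mathcal X}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ve}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\dprk}{dp-rk}

\title[Envelopes of amenable groups in NIP structures]{Type-definable envelopes of amenable groups in NIP structures}
\author{Claude}
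\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CN$ be an NIP structure, and $G$ a group on an arbitrary subset of $N^n$ whose operations are restrictions of definable maps. We prove that if $G$ is definably amenable (for example, solvable), then it is a subgroup of a type-definable group $K$ which embeds in every $\CN$-type-definable group containing $G$. A nilpotent group definable in a real closed valued field shows that $K$ cannot be made definable, even for o-minimal $\CN$. As an application, every definably amenable group $G$ definable in the Shelah expansion of an NIP structure has an envelope $K$ that is type-definable in the original language, with $K/K^{00}\cong G/G^{00}$. We also show that the Shelah expansion of a structure of finite dp-rank defines no new fields.
\end{abstract}

\maketitle

\section{Introduction}

Many groups in model theory are found by means of a group chunk theorem. Weil's theorem \cite{weil} and its descendants (for example, \cite{vdd, hr}) start from an operation that satisfies the group axioms at the generic points of a definable or type-definable set. In this paper we start from an operation on a set which need not be definable in any sense, and no notion of genericity is given.

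Let $\CN$ be a structure and $\CU$ a sufficiently saturated elementary extension. We say that a group $G$, whose domain is a subset of $N^n$, is \emph{traced in $\CN$} if its multiplication and inversion are restrictions of $\CN$-definable maps. The sets $G\cap D$, with $D$ definable in $\CU$, are the \emph{traces}. They form a Boolean algebra that is closed under translations. We call $G$ \emph{definably amenable} if this algebra carries a left-invariant finitely additive probability measure. This holds whenever $G$ is amenable as an abstract group, and so whenever $G$ is solvable.

Traced groups have been studied in two settings. A group definable in a weakly o-minimal non-valuational structure is traced in the canonical o-minimal extension $\CN$, and Eleftheriou \cite{el} proved that it lies in a smallest $\CN$-definable group. At the end of \cite[Section 3]{el} he asks for which elementary pairs of structures the same holds for groups that are traces of definable sets. This leads to the second setting, that of externally definable groups. It includes all groups definable in real closed valued fields and $T$-convex fields. Chernikov \cite{ch} proved that an externally definable group with finitely satisfiable generics ($fsg$) in an NIP structure is isomorphic to an interpretable one, confirming a conjecture of Eleftheriou on real closed valued fields. He also described the externally definable, definably amenable subgroups of a definable group, where the ambient group supplies the multiplication.

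Our main result needs neither o-minimality, nor $fsg$, nor an ambient group.

\begin{theorem}\label{main}
Let $\CN$ be an NIP structure, and $G$ a definably amenable group traced in $\CN$. Then there are a group $K$, type-definable in $\CU^{\eq}$, and an embedding $\iota:G\to K$, with the following properties.
\begin{enumerate}
\item Both $\iota$ and $\iota^{-1}$ are restrictions of maps definable in $\CU^{\eq}$.
\item Let $H$ be a group type-definable over $N$, and $f:G\to H$ a homomorphism that is the restriction of an $\CN$-definable map. Then there is a definable homomorphism $\bar f:K\to H$ with $\bar f\circ\iota=f$.
\item If $G$ is a subgroup of $H$ and $f$ is the inclusion, then $\bar f$ is injective.
\end{enumerate}
\end{theorem}

Type-definability cannot be improved to definability. In Proposition \ref{example} we give a nilpotent group, definable in a real closed valued field, which lies in no group definable in an o-minimal field over it. So the question from \cite{el} has a negative answer for real closed fields. Theorem \ref{main} shows that, for definably amenable groups, a smallest envelope exists in every NIP theory once type-definable groups and new parameters are allowed.

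We now turn to externally definable groups. Let $\CM$ be an NIP structure in a language $\CL$, and $\CM^{\Sh}$ its Shelah expansion, which names all externally definable subsets of all $M^n$. Let $\CU^*$ be a sufficiently saturated elementary extension of $\CM^{\Sh}$, and $\CU$ its $\CL$-reduct. For a set $X$ definable in $\CM^{\Sh}$, we write $X^*$ for its interpretation in $\CU^*$.

\begin{theorem}\label{app}
Let $G$ be a definably amenable group definable in $\CM^{\Sh}$. Then there are a group $K$, type-definable in $\CU^{\eq}$, and an embedding $K\to G^*$, definable in $\CU^*$, whose image contains $G$. Identifying $K$ with its image, we can arrange that:
\begin{enumerate}
\item $K^{00}=K\cap (G^*)^{00}$, where $K^{00}$ is computed in $\CL$, and the inclusion induces an isomorphism of compact groups $K/K^{00}\cong G^*/(G^*)^{00}$.
\item $\dprk K=\dprk G^*$, computed in $\CU^*$.
\item If $G$ has $fsg$, then $K=G^*$, and $G$ is definably isomorphic to a group interpretable in $\CM$.
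\end{enumerate}
\end{theorem}

Clause (1) is the counterpart of \cite[Theorem 1.2(1)--(2)]{el}, which compares $G/G^{00}$ with $K/K^{00}$ in the non-valuational case. Clause (3) is Chernikov's theorem, which we recover in a few lines. The additive group of a ring is always amenable, and this gives the following consequence.

\begin{theorem}\label{fields}
Assume that $\CM$ has finite dp-rank. Then every field definable in $\CM^{\Sh}$ is definably isomorphic to a field interpretable in $\CM$.
\end{theorem}

For fields definable in real closed valued fields this is due to Bays and Peterzil \cite{bp}; see \cite{hap} for power bounded $T$-convex fields.

Amenability is essential to our method. In particular, Theorem \ref{main} does not contain the theorem of \cite{el} for groups such as $\mathrm{SL}_2$, and we do not know whether the hypothesis can be dropped (Question \ref{q-amen}).

\medskip\noindent\textbf{Outline of the strategy.}
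The proof in \cite{el} uses that an identity which holds on $G$ holds on a large subset of its closure. This can fail in the presence of valuational cuts, and we use a definable measure $\mu$ instead of dimension. Measures are also used in the group chunk theorem of \cite{ch}. The difficulty beyond $fsg$ is that $\mu$ is in general not concentrated on the group that we are looking for, so we cannot ask generic points to preserve $\mu$. We therefore define $K$ as the group of germs that preserve both $\mu$ and the function $x^{-1}y$. In Section \ref{sec-chunk} we prove that this group is type-definable, in any theory. In Section \ref{sec-nip} we construct $\mu$, using NIP, and deduce Theorem \ref{main}. Section \ref{sec-ext} contains the proofs of Theorems \ref{app} and \ref{fields}.

\medskip\noindent\textbf{Terminology/notation.}
`Definable' means definable in $\CU$ with parameters, unless another structure is named. `Small' means of size less than the saturation of $\CU$, and a type-definable set is a small intersection of definable sets. A map on a type-definable set is \emph{definable} if it is the restriction of a definable map; by compactness, it suffices that its graph be type-definable. The operations of a type-definable group are definable in this sense. Maps may be partial, and an equation includes the assertion that both sides are defined. Our general reference for NIP theories is \cite{simon}.

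\section{A group chunk theorem}\label{sec-chunk}

In this section the theory of $\CU$ is arbitrary. A Keisler measure $\mu$ on $\CU^n$ is \emph{definable} over a small set $A_\mu$ if, for every formula $\theta(x;y)$, the function $b\mapsto\mu(\theta(x;b))$ is a uniform limit of $A_\mu$-definable functions with finitely many values. The product measure, given by $\mu^2(D)=\int\mu(D_x)\,d\mu(x)$, is then also definable over $A_\mu$; see \cite[Chapter 7]{simon}.

Let $B\supseteq A_\mu$ be small. An element is \emph{generic over $B$} if it lies in every $B$-definable set of measure $1$. A pair $(a,b)$ is \emph{generic over $B$} if $a$ is generic over $B$ and $b$ is generic over $Ba$. When $B$ is omitted, it is understood to contain $A_\mu$ and all parameters under discussion. We use the following properties without further mention.
\begin{enumerate}
\item[\textbf{(G1)}] A $B$-definable set has measure $1$ if and only if it contains every element generic over $B$. It has positive measure if and only if it contains some such element.
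\item[\textbf{(G2)}] A $B$-definable set has $\mu^2$-measure $1$ if and only if it contains every pair generic over $B$.
\item[\textbf{(G3)}] For definable families $\{D_c\}$ and $\{D'_c\}$, the conditions $\mu(D_c)=0$, $\mu(D_c)=1$ and $\mu(D_c)=\mu(D'_c)$ are type-definable in $c$. The same holds for $\mu^2$.
\end{enumerate}
Property (G1) follows by saturation, and (G3) by definability. Property (G2) holds because $x\mapsto\mu(D_x)$ is continuous on $S_n(B)$, and the generic elements are the realizations of the types in the support of $\mu$. The \emph{germ} of a definable map is its class under equality $\mu$-almost everywhere.

\begin{defn}
A \emph{measured group chunk} is a triple $(\mu,F,\delta)$, where $\mu$ is a definable Keisler measure on $\CU^n$, and $F,\delta$ are definable maps from $\CU^{2n}$ to $\CU^n$, such that
\begin{equation}\label{chunk}
F(x,\delta(x,y))=y\quad\text{for $\mu^2$-almost all }(x,y).
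\end{equation}
A \emph{symmetry} of the chunk is a definable map $\varphi$ from $\CU^n$ to $\CU^n$ such that
\begin{enumerate}
\item[\textbf{(S1)}] $\mu(\varphi^{-1}(D))=\mu(D)$ for every definable $D\sub\CU^n$;
\item[\textbf{(S2)}] $\delta(\varphi x,\varphi y)=\delta(x,y)$ for $\mu^2$-almost all $(x,y)$.
\end{enumerate}
For $a,b\in\CU^n$, we write $\tau_{a,b}$ for the map $y\mapsto F(b,\delta(a,y))$.
\end{defn}

The reader should think of $F(x,y)$ as $xy$, of $\delta(x,y)$ as $x^{-1}y$, and of $\tau_{a,b}$ as left translation by $ba^{-1}$.

\begin{theorem}\label{thm-chunk}
Let $(\mu,F,\delta)$ be a measured group chunk. The germs of symmetries form a group $K(\mu)$ under composition. Moreover,
$$P=\{(a,b):\tau_{a,b}\text{ is a symmetry}\}$$
is type-definable, and there is a definable equivalence relation $E$ on a definable superset of $P$ such that taking germs identifies $P/E$ with $K(\mu)$. In this way $K(\mu)$ is a type-definable group in $\CU^{\eq}$.
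\end{theorem}
\begin{proof}
Let $\varphi$ be a symmetry. By (S1), if $a$ is generic over a set $B$ that contains the parameters of $\varphi$, then $\varphi a$ is defined and is generic over $B$. Hence $\varphi$ also sends generic pairs to generic pairs. It follows that the composite of two symmetries is a symmetry, and that its germ depends only on their germs. The identity is a symmetry by \eqref{chunk}.

\medskip\noindent\textbf{Claim 1.} \emph{Let $\varphi$ be a symmetry and $a$ generic. Then $\varphi=\tau_{a,\varphi a}$ and $\tau_{\varphi a,a}\circ\varphi=\mathrm{id}$ almost everywhere.}
\begin{proof}[Proof of Claim 1]
Let $y$ be generic over $a$. Both $(a,y)$ and $(\varphi a,\varphi y)$ are generic pairs. By \eqref{chunk} and (S2),
$$\varphi y=F(\varphi a,\delta(\varphi a,\varphi y))=F(\varphi a,\delta(a,y)),\qquad y=F(a,\delta(a,y))=F(a,\delta(\varphi a,\varphi y)).$$
These are the two assertions.
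\end{proof}

\noindent\textbf{Claim 2.} \emph{The germ of a symmetry has an inverse in $K(\mu)$.}
\begin{proof}[Proof of Claim 2]
In the notation of Claim 1, let $\psi=\tau_{\varphi a,a}$. For every definable $D$,
$$\mu(\psi^{-1}(D))=\mu(\varphi^{-1}\psi^{-1}(D))=\mu(D),$$
so $\psi$ satisfies (S1). The preimage of $\{u:\varphi\psi u=u\}$ under $\varphi$ has measure $1$, so $\varphi\psi=\mathrm{id}$ almost everywhere. If $(u,v)$ is a generic pair, then so is $(\psi u,\psi v)$, and hence
$$\delta(\psi u,\psi v)=\delta(\varphi\psi u,\varphi\psi v)=\delta(u,v).$$
Thus $\psi$ is a symmetry.
\end{proof}

\noindent\textbf{Claim 3.} \emph{Two symmetries that agree on a set of positive measure have the same germ.}
\begin{proof}[Proof of Claim 3]
They take the same value $b$ at some generic $a$. By Claim 1, both have the germ of $\tau_{a,b}$.
\end{proof}

By Claim 2, $K(\mu)$ is a group. By Claim 1, each of its elements is the germ of some $\tau_p$ with $p\in P$. For $\tau_p$, condition (S2) is type-definable in $p$. So is (S1), since it requires, for each formula $\theta$, that a type-definable condition on $(p,c)$ hold for all $c$. Hence $P$ is type-definable.

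By Claim 3, the type-definable conditions $\mu(\tau_p=\tau_q)=1$ and $\mu(\tau_p=\tau_q)=0$ are complementary on $P^2$. So equality of germs is given on $P^2$ by a formula $E(p,q)$. By compactness, $E$ is an equivalence relation on some definable superset of $P$. Finally, the graphs of composition and inversion are type-definable, being given by $\mu(\tau_p\circ\tau_q=\tau_r)=1$ and $\mu(\tau_p\circ\tau_q=\mathrm{id})=1$.
\end{proof}

We next relate chunks to traced groups. Let $G\sub\CU^n$ be a small group with identity $1$, and let $F$ and $i$ be definable maps that restrict to its multiplication and inversion. Put $\delta(x,y)=F(i(x),y)$. Let $A$ be a small set that contains $G$ and the parameters of $F$ and $i$.

\begin{defn}
A definable Keisler measure $\mu$ on $\CU^n$ is \emph{adapted to $G$ over $A$} if
\begin{enumerate}
\item[\textbf{(A1)}] every $A$-definable set containing $G^2$ has $\mu^2$-measure $1$;
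\item[\textbf{(A2)}] for every $g\in G$, the map $F(g,-)$ satisfies (S1).
\end{enumerate}
\end{defn}

We always take $A\sub A_\mu$. By (A1), a formula over $A$ that holds on all of $G$, respectively $G^2$, holds of every generic element, respectively pair. In particular, $(\mu,F,\delta)$ is a measured group chunk.

\begin{prop}\label{extension}
Let $\mu$ be adapted to $G$ over $A$, and $K=K(\mu)$.
\begin{enumerate}
\item[(i)] For $g\in G$ we have $(1,g)\in P$, and $\iota(g)=(1,g)/E$ defines an embedding $\iota:G\to K$. Both $\iota$ and $\iota^{-1}$ are restrictions of definable maps.
\item[(ii)] Let $H$ be a group type-definable over $A$, and $f$ an $A$-definable map that restricts to a homomorphism $G\to H$. Then there is a definable homomorphism $\bar f:K\to H$ with $\bar f(\iota(g))=f(g)$ for all $g\in G$.
\item[(iii)] If, moreover, there is an $A$-definable map $r$ with $r(f(g))=g$ for all $g\in G$, then $\bar f$ is injective.
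\end{enumerate}
\end{prop}
\begin{proof}
(i) On $G$, the map $\tau_{1,g}$ is left translation by $g$. So it agrees with $F(g,-)$ almost everywhere, and satisfies (S1) by (A2). The equation in (S2) holds on $G^2$, and hence almost everywhere. Likewise $\tau_{1,g}\circ\tau_{1,h}=\tau_{1,gh}$ almost everywhere, and for $g\neq h$ the maps $\tau_{1,g}$ and $\tau_{1,h}$ differ almost everywhere. So $\iota$ is an embedding.

Let $\Theta$ be the set of $g\in\CU^n$ such that $(1,g)\in P$ and $F(\tau_{1,g}(y),i(y))=g$ for almost all $y$. It is type-definable and contains $G$. The definable map $g\mapsto(1,g)/E$ is injective on $\Theta$, and hence on a definable superset of $\Theta$. Its inverse there extends $\iota^{-1}$.

(ii) By (A1), for every generic pair $(x,y)$, the elements $f(x)$, $f(y)$ and $f(\delta(x,y))$ lie in $H$, and
$$f(x)^{-1}f(y)=f(\delta(x,y)).$$
Let $\varphi$ be a symmetry. Applying this also to the generic pair $(\varphi x,\varphi y)$, and using (S2), we obtain $f(\varphi x)^{-1}f(\varphi y)=f(x)^{-1}f(y)$. That is,
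$$f(\varphi x)f(x)^{-1}=f(\varphi y)f(y)^{-1}.$$
Given two generic elements, we can choose $y$ generic over both. Hence
$$\bar f(\varphi):=f(\varphi x)f(x)^{-1}$$
does not depend on the generic $x$, and depends only on the germ of $\varphi$. For symmetries $\varphi,\psi$ and generic $x$, the element $\psi x$ is generic, so
$$\bar f(\varphi\psi)=f(\varphi\psi x)f(\psi x)^{-1}\cdot f(\psi x)f(x)^{-1}=\bar f(\varphi)\bar f(\psi).$$
The graph of $\bar f$ is given by the type-definable condition $\mu\{x:f(\tau_px)=hf(x)\}=1$ on $(p,h)\in P\times H$. For $g\in G$, the equation $f(\tau_{1,g}x)=f(g)f(x)$ holds on $G$, so $\bar f(\iota(g))=f(g)$.

(iii) We have $r(f(x))=x$ for all generic $x$. If $\bar f(\varphi)=1$, then $f(\varphi x)=f(x)$, and hence $\varphi x=x$, for all generic $x$.
\end{proof}

\section{NIP structures}\label{sec-nip}

We now assume that $\CU$ is NIP, and that the group $G$ from Section \ref{sec-chunk} is definably amenable. An invariant measure on the traces is usually not definable. We replace it by finitely supported measures that are almost invariant, uniformly on each definable family, and then pass to a limit. Both steps use the Vapnik--Chervonenkis theorem in the following form (see \cite[Chapter 6]{simon}).

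\begin{fact}\label{vc}
For every $d$ and $\ve>0$ there is $r$ with the following property. Given a probability space and a finite family of measurable sets of VC-dimension at most $d$, there are points $a_1,\dots,a_r$, not necessarily distinct, such that the measure of each set in the family is within $\ve$ of the proportion of the $a_j$ that it contains.
\end{fact}

The family may be infinite in two cases. One is when the measure has finite support, and then the $a_j$ can be taken in the support. The other is when the family consists of clopen subsets of a compact space. Indeed, the $r$-tuples that work for a given set then form a closed set, and compactness applies.

The next lemma adapts Day's convexity argument \cite{day}.

\begin{lemma}\label{folner}
Let $S\sub G$ be finite, $\Delta$ a finite set of formulas $\theta(x;y)$, and $\ve>0$. Let $\CX$ be the family of traces on $G$ of instances of formulas in $\Delta$. Then there is a finitely supported probability measure $\nu$ on $G$ such that
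$$|\nu(g^{-1}X)-\nu(X)|\le\ve\quad\text{for all $g\in S$ and $X\in\CX$.}$$
\end{lemma}
\begin{proof}
By saturation, $\CX$ is closed in $2^G$, so $\Omega=S\times\CX$ is compact. For $x\in G$, consider the clopen sets
$$W_x=\{(g,X)\in\Omega:gx\in X\},\qquad W'_x=\{(g,X)\in\Omega:x\in X\}.$$
By NIP, $\CX$ and its dual family have finite VC-dimension. Since $S$ is finite, so does the family of all $W_x$ and $W'_x$.

The functions $(g,X)\mapsto\nu(g^{-1}X)-\nu(X)$, for $\nu$ a finitely supported probability measure, form the convex hull in $C(\Omega)$ of the functions $1_{W_x}-1_{W'_x}$. Suppose that $0$ is not in the closure of this convex set. By the Hahn--Banach and Riesz theorems, there are a signed Radon measure $\omega$ on $\Omega$ and $\eta>0$ such that
$$\omega(W_x)-\omega(W'_x)\ge\eta\quad\text{for all }x\in G.$$
Apply Fact \ref{vc} to the positive and negative parts of $\omega$. We obtain a finitely supported signed measure that satisfies the same inequalities with $\eta/2$ in place of $\eta$. That is, there are finitely many reals $c_l$ and pairs $(g_l,X_l)\in\Omega$ with
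$$\sum_l c_l\,\bigl(1_{g_l^{-1}X_l}-1_{X_l}\bigr)\ge\eta/2\quad\text{everywhere on }G.$$
The left-hand side has integral $0$ with respect to a left-invariant measure on the traces, a contradiction.
\end{proof}

\begin{prop}\label{measure}
For every small set $A$ as in Section \ref{sec-chunk}, there is a measure adapted to $G$ over $A$.
\end{prop}
\begin{proof}
The triples $\alpha=(S,\Delta,\ve)$ form a directed set, where $\Delta$ ranges over finite sets of formulas without parameters. Let $\nu_\alpha$ be given by Lemma \ref{folner}. For every formula $\theta(x;y)$ and $l\ge1$, Fact \ref{vc} gives a tuple $a^\alpha_{\theta,l}$ of elements of $G$ whose averages approximate $\nu_\alpha$ within $1/l$ on all instances of $\theta$. Its length does not depend on $\alpha$.

Fix an ultrafilter that contains all final segments of the directed set. Let the family $(a_{\theta,l})_{\theta,l}$ realize the limit of the types of $(a^\alpha_{\theta,l})_{\theta,l}$ over $A$. Let $A_0$ be the set of entries of the tuples $a_{\theta,l}$. Write $\Av_{\theta,l}(b)$ for the proportion of entries of $a_{\theta,l}$ that satisfy $\theta(x;b)$.

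The statement
$$\forall b\quad|\Av_{\theta,l}(b)-\Av_{\theta,l'}(b)|\le 1/l+1/l'$$
is first-order, and holds of the tuples $a^\alpha_{\theta,l},a^\alpha_{\theta,l'}$ for every $\alpha$. So it holds in the limit, and
$$\mu(\theta(x;b)):=\lim_{l\to\infty}\Av_{\theta,l}(b)$$
exists, uniformly in $b$. The same reasoning applies to any linear relation among the numbers $\nu_\alpha(\theta_1(x;b_1)),\dots,\nu_\alpha(\theta_s(x;b_s))$. If it holds up to an error that tends to $0$ with $\alpha$, uniformly for $(b_1,\dots,b_s)$ in an $A$-definable set, then it holds exactly for $\mu$ on that set.

It follows that $\mu$ depends only on the set defined by $\theta(x;b)$, and is a finitely additive probability measure. It is definable over $A_\mu=A\cup A_0$. For fixed $g\in G$, the $\nu_\alpha$-measures of $\theta(F(g,x);b)$ and $\theta(x;b)$ differ by an amount that tends to $0$ uniformly in $b$. This gives (A2).

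For (A1), let $D\supseteq G^2$ be $A$-definable. Then $A_0^2\sub D$, because all entries of the $a^\alpha_{\theta,l}$ lie in $G$. Also, every definable set of positive measure meets $A_0$. Suppose that a generic pair $(x,y)$ lies outside $D$. Then $\{y':(x,y')\notin D\}$ has positive measure, so it contains some $a'\in A_0$. Now $\{x':(x',a')\notin D\}$ is $A_\mu$-definable and contains the generic element $x$. So it too has positive measure, and contains some $a\in A_0$. This contradicts $A_0^2\sub D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{measure}, there is a measure $\mu$ adapted to $G$ over $N$. Let $K=K(\mu)$, and apply Proposition \ref{extension}. For clause (3), take $r$ to be the identity.
\end{proof}

\begin{remark}
The group $K$ depends on $\mu$, but it is canonical up to shrinking. Let $K_1$ and $K_2$ be type-definable groups with embeddings of $G$ as in Theorem \ref{main}(1). Choose $\mu$ adapted over a set that contains all their parameters. By Proposition \ref{extension}, $K(\mu)$ embeds in both. Thus $K_1$ and $K_2$ have type-definable subgroups containing $G$ that are definably isomorphic over $G$.
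\end{remark}

We now show that a definable envelope need not exist. Let $M$ be a real closed field with a convex valuation ring whose maximal ideal $\mm$ is nonzero. For a real closed field $R$, let $C(R)$ be the interval $[0,1)$ with addition modulo $1$. Let $\Gamma=\mm\times\mm\times C(M)$, with
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab'\bmod 1).$$
This group is nilpotent of class $2$, and is definable in the valued field $M$. Its operations are restrictions of semialgebraic maps.

\begin{prop}\label{example}
Let $\CN$ be an o-minimal expansion of a real closed field containing $M$. No $\CN$-definable map restricts to an embedding of $\Gamma$ into an $\CN$-definable group.
\end{prop}
\begin{proof}
Suppose that $f:\Gamma\to H$ is such an embedding. We work in $\CU\succcurlyeq\CN$, and identify $C(M)$ with the central subgroup $\{(0,0,c)\}$ of $\Gamma$. We use the descending chain condition for definable subgroups \cite{pillay}, and two results of Strzebonski \cite{str}. First, a definable abelian group of finite exponent is finite. Second, a definable group is torsion-free if and only if its Euler characteristic is $\pm1$, so that definable quotients of torsion-free definable groups are torsion-free.

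Apply Theorem \ref{main} to $C(M)$. The resulting group $K$ embeds in $C(\CU)$, and we identify it with its image. A definable set $X\supseteq K$ contains all rationals in $[0,1)$, so its complement is a finite union of points and infinitesimal intervals. Hence $X+X=C(\CU)$. By compactness, $K=K+K=C(\CU)$. Therefore $f|_{C(M)}$ extends to a definable homomorphism $\bar f:C(\CU)\to H$.

Let $H_0$ be the smallest definable subgroup of $H$ containing $f(\Gamma)$, and $Z$ its center. Since $\Gamma$ is generated by divisible subgroups, $H_0$ is definably connected. By minimality of $H_0$, we have $f(C(M))\sub Z$, and $H_0/Z$ is abelian. So for every $x\in H_0$, the map $y\mapsto[x,y]$ induces a definable homomorphism $H_0/Z\to Z$. If $x^m\in Z$ for some $m\ge1$, then its image has exponent dividing $m$. The image is then finite, hence trivial, and $x\in Z$. Thus $H_0/Z$ is torsion-free.

Fix $a\in\mm\sm\{0\}$, and let $B=[f(a,0,0),H_0]$. This is a definable quotient of $H_0/Z$, so it is torsion-free. It contains $f(0,0,ab\bmod 1)$ for every $b\in\mm$. Hence $\bar f^{-1}(B)$ is an infinite definable subgroup of the divisible one-dimensional group $C(\CU)$, and so equals $C(\CU)$. But then $B$ contains $f(0,0,\frac12)$, which has order $2$.
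\end{proof}

The obstruction in this example comes from commutators. We leave two problems open.

\begin{question}
Let $G$ be an abelian group traced in an o-minimal expansion of a field. Is $G$ a subgroup of a definable group, via the restriction of a definable map?
\end{question}

\begin{question}\label{q-amen}
Does Theorem \ref{main} hold without definable amenability, at least when $\CN$ is o-minimal?
\end{question}

\section{Externally definable groups and fields}\label{sec-ext}

\subsection{Preliminaries}
Let $\CM$, $\CU^*$ and $\CU$ be as in Theorem \ref{app}. We write `$\CL$-definable' for `definable in $\CU^{\eq}$', and similarly for type-definable sets.

\begin{fact}\label{ext} We have:
\begin{enumerate}
\item \textup{(Shelah \cite{shelah})} Every set definable in $\CM^{\Sh}$ is externally definable in $\CM$. Consequently, $\CM^{\Sh}$ is NIP and has the same dp-rank as $\CM$.
\item \textup{(Chernikov--Simon \cite{cs})} For every externally definable $X\sub M^n$ there is an $\CL$-formula $\theta(x;y)$ such that each finite $X_0\sub X$ satisfies $X_0\sub\theta(M;d)\sub X$ for some tuple $d$ from $M$.
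\item \textup{(Gismatullin--Penazzi--Pillay \cite{gpp})} Let $G$ be a group definable in $\CM^{\Sh}$. Let $\chi$ be a homomorphism from $G$ to a compact group, such that the preimages of any two disjoint closed sets are separated by an $\CM^{\Sh}$-definable set. Then $\chi$ factors through a continuous homomorphism on $G^*/(G^*)^{00}$. The image of $G$ in $G^*/(G^*)^{00}$ is dense.
\end{enumerate}
\end{fact}

By Fact \ref{ext}(2) and saturation, for every $X$ definable in $\CM^{\Sh}$ we can fix an $\CL$-definable set $X^\circ$ with
$$X\sub X^\circ\sub X^*.$$
Fix a small set $A\supseteq M$ over which all the sets $X^\circ$ are defined. If $X$ is the graph of a map, then $X^\circ$ is the graph of a restriction of the map $X^*$.

We also record a simple observation.

\begin{lemma}\label{rank}
If $X$ is definable in $\CM^{\Sh}$, and $Y$ is type-definable in $\CU^*$ with $X\sub Y\sub X^*$, then $\dprk Y=\dprk X^*$.
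\end{lemma}
\begin{proof}
Every finite part of an ict-pattern in $X^*$ can be realized in $\CM^{\Sh}$, with witnesses in $X\sub Y$. By compactness, $Y$ has a pattern of the same depth.
\end{proof}

\subsection{The proof of Theorem \ref{app}}
Let $G\sub M^n$ be as in the theorem. Apply $X\mapsto X^\circ$ to the graphs of multiplication and inversion, to obtain $\CL$-definable maps $F$ and $i$. Wherever they are defined, $F(x,y)=xy$ and $\delta(x,y)=x^{-1}y$ in $G^*$. All traces on $G$ are definable in $\CM^{\Sh}$, so $G$ is definably amenable as a traced group.

Let $\mu$ be adapted to $G$ over $A$, or over any larger small set. Let $K=K(\mu)$ and $P$ be as in Section \ref{sec-chunk}. The measure and the notion of genericity refer to $\CL$ throughout. Generic elements lie in $G^\circ\sub G^*$.

\begin{claim}\label{j}
The formula $j(\varphi)=\varphi(x)x^{-1}$, for $x$ generic, defines an embedding $j:K\to G^*$ that is definable in $\CU^*$. Whenever $(1,g)\in P$, we have $j(\tau_{1,g})=g$. In particular, $G\sub j(K)$.
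\end{claim}
\begin{proof}
Let $p\in P$ and $\varphi=\tau_p$. Consider the following condition on $x$:
\begin{equation}\label{good}
\mu\{y:\delta(\varphi x,\varphi y)=\delta(x,y)\}=1.
\end{equation}
It is type-definable in $(p,x)$, and it holds for every generic $x$. For $y$ in the displayed set we have $\varphi(x)x^{-1}=\varphi(y)y^{-1}$ in $G^*$. Two sets of measure $1$ intersect, so $\varphi(x)x^{-1}$ takes the same value at all $x$ that satisfy \eqref{good}.

Hence $j$ is well defined. Its graph is a projection of a set type-definable in $\CU^*$, and so is type-definable. It is an injective homomorphism, exactly as in Proposition \ref{extension}. Finally, $\tau_{1,g}(x)=gx$ wherever the left-hand side is defined.
\end{proof}

Write $G^{00}$ for $(G^*)^{00}$, and $\pi:G^*\to G^*/G^{00}$ for the quotient map.

\begin{claim}\label{kernel}
The group $j^{-1}(G^{00})$ is $\CL$-type-definable.
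\end{claim}
\begin{proof}
Say that $\CM^{\Sh}$-definable sets $X,Y\sub G$ are \emph{apart} if $\pi(X^*)\cap\pi(Y^*)=\emptyset$. The map $\pi$ factors continuously through the space of types over $M$. So if $\pi(u)\ne\pi(v)$, then $u\in X^*$ and $v\in Y^*$ for some $X,Y$ that are apart. Also, a generic element of $X^*$ lies in $X^\circ$, because $X^\circ\cup(G\sm X)^\circ$ contains $G$ and hence all generic elements.

Now $j(\tau_p)\in G^{00}$ if and only if $\pi(\tau_px)=\pi(x)$ for some, equivalently every, generic $x$. By the previous paragraph, this holds if and only if
$$\mu\{x\in Y^\circ:\tau_px\in X^\circ\}=0$$
for all $X,Y$ that are apart. This is an $\CL$-type-definable condition on $p$.
\end{proof}

By NIP, $K^{00}$ exists. Replace $K$ by the preimage of the closure of $\iota(G)$ in $K/K^{00}$. This is an $\CL$-type-definable subgroup of bounded index that contains $\iota(G)$. So $K^{00}$ is unchanged, and $G$ now has dense image in $K/K^{00}$.

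\begin{claim}\label{quotient}
The map $j$ induces an isomorphism of topological groups $K/K^{00}\to G^*/G^{00}$. In particular, $K^{00}=j^{-1}(G^{00})$.
\end{claim}
\begin{proof}
The group $j^{-1}(G^{00})$ has bounded index in $K$, so by Claim \ref{kernel} it contains $K^{00}$. Hence $j$ induces a homomorphism $\sigma:K/K^{00}\to G^*/G^{00}$. The logic topologies on $K/K^{00}$ given by $\CU$ and by $\CU^*$ are comparable, compact and Hausdorff, so they coincide. Thus $\sigma$ is continuous.

The preimages in $K$ of two disjoint closed subsets of $K/K^{00}$ are separated by an $\CL$-definable set. Since $\iota$ is the restriction of an $\CL$-definable map, their preimages in $G$ are separated by an externally definable set. By Fact \ref{ext}(3), the map $G\to K/K^{00}$ factors through a continuous homomorphism $\sigma':G^*/G^{00}\to K/K^{00}$. Both $\sigma\sigma'$ and $\sigma'\sigma$ are the identity on the dense image of $G$, so $\sigma'=\sigma^{-1}$.
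\end{proof}

This proves Theorem \ref{app}(1), and (2) follows from Lemma \ref{rank}. For the last clause, call a subset of $G^*$ \emph{syndetic} if finitely many of its translates cover $G^*$. If $G$ has $fsg$, then the definable sets that are not syndetic form an ideal, and every definable syndetic set has a point in the model $M$ \cite[Section 4]{hpp}.

\begin{claim}
If $G$ has $fsg$, then $j(K)=G^*$, and $G$ is definably isomorphic to a group interpretable in $\CM$.
\end{claim}
\begin{proof}
Let $X$ be definable in $\CU^*$, with $j(K)\sub X\sub G^*$. The set $G^*\sm X$ does not meet $G$, so it is not syndetic, and hence $X$ is. It follows that the type-definable group $j(K)$ has bounded index, and so contains $G^{00}$. By Claim \ref{quotient}, $j(K)=G^*$.

By compactness, $j$ extends to an injective definable map from an $\CL$-definable set $Y\supseteq K$ into $G^*$. Since $K$ already maps onto $G^*$, we have $Y=K$. Thus $G^*$ is definably isomorphic to a group interpretable in $\CU$. The existence of parameters for this group and the isomorphism is a first-order statement, so it holds in $\CM^{\Sh}$.
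\end{proof}

This ends the proof of Theorem \ref{app}.

\subsection{Rings and fields}
To recover a second operation, we use a sequence of measures, each adapted over the parameters of the previous ones.

\begin{prop}\label{rings}
Let $R$ be a ring definable in $\CM^{\Sh}$. Then there are an $\CL$-type-definable ring $R'$ and a ring embedding $R'\to R^*$, definable in $\CU^*$, whose image contains $R$.
\end{prop}
\begin{proof}
Let $G=(R,+)$, which is amenable. Let $m$ be the $\CL$-definable map obtained by applying $X\mapsto X^\circ$ to the graph of the multiplication of $R$. Choose small sets $A=A_0\sub A_1\sub\cdots$ and measures $\mu_l$ adapted to $G$ over $A_l$, such that $K_l=K(\mu_l)$ and the corresponding $P_l$ and $E_l$ are defined over $A_{l+1}$. Let $j_l:K_l\to(R^*,+)$ be the embedding of Claim \ref{j}.

Fix $l$, and put $\lambda(x)=(0,x)/E_l$. If $(0,x)\in P_l$, then $\lambda(x)\in K_l$ and $j_l(\lambda(x))=x$. By (A1) for $\mu_{l+1}$, this applies to every $\mu_{l+1}$-generic $x$, and to $m(x,y)$ for every $\mu_{l+1}$-generic pair $(x,y)$.

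Let $\varphi,\psi\in K_{l+1}$, and let $(x,y)$ be a $\mu_{l+1}$-generic pair. Then $(\varphi x,y)$, $(x,\psi y)$ and $(\varphi x,\psi y)$ are generic pairs as well. So we can form the following elements of $K_l$:
\begin{align*}
e(\varphi)&=\lambda(\varphi x)-\lambda(x),\\
\beta(\varphi,\psi)&=\lambda m(\varphi x,\psi y)-\lambda m(\varphi x,y)-\lambda m(x,\psi y)+\lambda m(x,y).
\end{align*}
Their images under $j_l$ are
$$\varphi x-x=j_{l+1}(\varphi)\qquad\text{and}\qquad(\varphi x-x)(\psi y-y)=j_{l+1}(\varphi)\,j_{l+1}(\psi).$$
Since $j_l$ is injective, $e(\varphi)$ and $\beta(\varphi,\psi)$ do not depend on the generic pair. By (G3), the graphs of $e$ and $\beta$ are $\CL$-type-definable.

Using the maps $e$, we regard $K_0\supseteq K_1\supseteq\cdots$ as $\CL$-type-definable subgroups of $K_0$. We have shown that $j_0(K_{l+1})\,j_0(K_{l+1})\sub j_0(K_l)$, and that the multiplication induced on $K_1$ is $\CL$-definable. Hence $R'=\bigcap_lK_l$ is as required.
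\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
Let $R$ be a field definable in $\CM^{\Sh}$. We may assume that it is infinite. By Fact \ref{ext}(1), $d=\dprk R^*$ is finite, and $d\ge1$. Let $j:R'\to R^*$ be given by Proposition \ref{rings}. By Lemma \ref{rank}, $\dprk j(R')=d$.

For $t\in R^*$, the map $(a,b)\mapsto a+tb$ cannot be injective on $j(R')^2$, since this set has dp-rank at least $2d$. Hence $t=(a-a')/(b'-b)$ for some $a,a',b,b'\in j(R')$ with $b\ne b'$. So $R^*$ is the field of fractions of $j(R')$.

Equality, addition and multiplication of fractions are expressed by the equations
$$a_1b_2=a_2b_1,\qquad(a_1b_2+a_2b_1)b_3=a_3b_1b_2,\qquad a_1a_2b_3=a_3b_1b_2.$$
On $R'$, each of them is equivalent to an $\CL$-formula. By compactness, there is an $\CL$-definable set $Y\supseteq R'$ with the following two properties. The map $j$ extends to an injective definable map $Y\to R^*$. For elements of $Y$, each of the three $\CL$-formulas holds if and only if their images under $j$ satisfy the corresponding equation.

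These formulas interpret a field on a quotient of $Y\times(Y\sm\{0\})$, and $(a,b)\mapsto j(a)/j(b)$ induces an isomorphism of this field onto $R^*$. The existence of parameters for all this is first-order, so it holds in $\CM^{\Sh}$.
\end{proof}

We end with two remarks on the scope of these results.

\begin{remark}
Convex sets are externally definable, so an expansion of an o-minimal structure $\CM$ by convex predicates is a reduct of $\CM^{\Sh}$. In NIP theories, definable amenability is preserved under passing to the Shelah expansion \cite{cps}. Hence Theorem \ref{app} applies to every definably amenable group definable in a real closed valued field or a $T$-convex field, and gives an envelope that is type-definable in the o-minimal reduct. This is a valuational counterpart of \cite[Theorem 1.1]{el}. By Proposition \ref{example}, the envelope cannot be taken to be definable.
\end{remark}

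\begin{remark}
Theorem \ref{fields} does not extend to fields that are only interpretable in $\CM^{\Sh}$. If $\CM$ is a $(2^{\aleph_0})^+$-saturated real closed field, then $\CM^{\Sh}$ interprets the real field as a residue field, while every infinite set interpretable in $\CM$ has larger cardinality. Walsberg \cite{wa} has even constructed an NIP structure that interprets no infinite group, but whose Shelah expansion interprets an infinite field. In contrast, by Theorem \ref{app}, if $\CM^{\Sh}$ \emph{defines} an infinite abelian group, then $\CU^{\eq}$ has an infinite type-definable group.
\end{remark}

\end{document}
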